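# A Christoffel–Darboux proof of Szegő type asymptotics for planar weighted polynomial kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameur and Cronvall proved that, off the diagonal, the correlation kernel of the random normal matrix model is asymptotic to a weighted Szegő kernel near and outside the outer boundary of the droplet. We give a short proof that uses no orthogonal polynomials, no Laplacian growth and no oscillatory sums. It rests on an approximate Christoffel–Darboux formula whose remainder is bounded by the Cauchy–Schwarz inequality. A brief supplement doubles the exponent in the error term.

## 1. Introduction

### 1.1. The theorem

Write $dA=dx\,dy/\pi$ and $\Delta=\partial\bar\partial$. Let $Q:\mathbb C\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous and finite on a set of positive capacity, with
$$\liminf_{z\to\infty}Q(z)/\log|z|^2>1.$$
Let $S$ be the droplet, that is, the support of the equilibrium measure of $Q$. Let $U$ be the component of $\hat{\mathbb C}\setminus S$ containing $\infty$, and put $\Gamma=\partial U$. Let $\check Q$ be the largest subharmonic minorant of $Q$ that is at most $\log|z|^2+O(1)$ at infinity. We make the assumptions of [AC]:

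1. $S$ is connected, and $Q$ is $C^2$ near $S$ and real-analytic near $\Gamma$.
2. $\Delta Q>0$ on $\Gamma$.
3. $Q>\check Q$ on $U\setminus\{\infty\}$.
4. $\Gamma$ is non-singular: it is a regular real-analytic Jordan curve, with $U$ on one side and $S$ on the other.

The droplet may have holes. The last clause of assumption 4 says that no hole touches $\Gamma$, which would create a singular point of $\partial S$. This is how non-singularity is used in [AC]: see §3.2 there, and §4.4, where points just inside $\Gamma$ are taken to lie in $S$.

Let $\phi$ map $U$ conformally onto $\{|\zeta|>1\}\cup\{\infty\}$, with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. Let $\mathscr Q,\mathscr H$ be holomorphic in $U$ and real at $\infty$, with
$$\operatorname{Re}\mathscr Q=Q,\qquad \operatorname{Re}\mathscr H=\log\sqrt{\Delta Q}\qquad\text{on }\Gamma .$$
These three functions continue analytically across $\Gamma$. Put
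$$E=\Big(\frac n{2\pi}\Big)^{1/4}\sqrt{\phi'}\;\phi^n\,e^{(n\mathscr Q+\mathscr H)/2},\qquad W=Ee^{-nQ/2}.$$

Let $\mathcal P_n$ be the space of polynomials of degree at most $n-1$. Let $K_n$ be the reproducing kernel of $\{pe^{-nQ/2}:p\in\mathcal P_n\}\subset L^2(dA)$. For a fixed $M>0$ set
$$\delta_n=M\sqrt{\frac{\log\log n}{n}},\qquad U_n=\{z:\operatorname{dist}(z,U)<\delta_n\}.$$

**Theorem 1** ([AC, Theorem 1.3]). *Fix $\eta>0$ and $0<\beta<\frac14$. Uniformly for $z,w\in U_n$ with $|\phi(z)\overline{\phi(w)}-1|\ge\eta$,*
$$K_n(z,w)=\frac{W(z)\overline{W(w)}}{\phi(z)\overline{\phi(w)}-1}\,\big(1+O(n^{-\beta})\big).\tag{1}$$

Written out, the main term is
$$\sqrt{2\pi n}\;e^{\frac n2(\mathscr Q(z)+\overline{\mathscr Q(w)})-\frac n2(Q(z)+Q(w))+\frac12(\mathscr H(z)+\overline{\mathscr H(w)})}\big(\phi(z)\overline{\phi(w)}\big)^n\,\mathcal S(z,w),$$
where $\mathcal S(z,w)=\frac1{2\pi}\sqrt{\phi'(z)}\,\overline{\sqrt{\phi'(w)}}\big/(\phi(z)\overline{\phi(w)}-1)$ is the Szegő kernel of $U$.

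### 1.2. Previous work

For the elliptic Ginibre ensemble, these long-range correlations were predicted by Forrester and Jancovici [FJ], and finer results are in [ADM]. For general $Q$, Hedenmalm and Wennman [HW2] expanded the normalized kernel when one point is fixed in $U$. The difficult case is that of two points near $\Gamma$.

To my knowledge, the only proof of Theorem 1 is the one in [AC, §§3–5]. It has four parts:

- a study of the droplets of $Q/\tau$ as $\tau$ varies (Laplacian growth);
- uniform asymptotics for the top $\sqrt n\log n$ orthonormal polynomials, following [HW1];
- an expansion in $\tau$ and two summations by parts, to extract the cancellation in their sum;
- a separate estimate for the lower degrees.

Hedenmalm [He] simplified the asymptotic analysis of an individual orthogonal polynomial, which concerns only the second part. Marzo, Molag and Ortega-Cerdà [MMO] refined the boundary asymptotics of [HW1, AC] in their work on counting statistics. Ameur and Jahic [AJ] extended Theorem 1 to ensembles with an outpost, again by summing orthogonal polynomial asymptotics. Cronvall and Wennman [CW] avoid orthogonal polynomials, but their theorems concern microscopic scaling limits at one boundary point.

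### 1.3. What is new

The main contribution is the proof of Theorem 1 in §§2–4. It works with one droplet and the one explicit function $E$, and there is no sum over degrees. Its analytic tools are ones that the earlier proof already needs in order to treat a single orthogonal polynomial.

The model is Szegő's Christoffel–Darboux formula on the unit circle [Sz, §11.4], which comes from the identity $z=1/\bar z$. Here $\phi=1/\bar\phi$ holds only on $\Gamma$, so the formula acquires a remainder. This is essentially the integral of $(\phi-1/\bar\phi)K_n(z,\cdot)K_n(\cdot,w)$. It is small because the first factor vanishes on $\Gamma$, while the other two concentrate at different points of $\Gamma$.

A second use of the same estimates (§5) gives more. Put
$$q(z,w)=1-\frac1{\phi(z)\overline{\phi(w)}}.$$

**Theorem 2.** *There is $C=C(Q,M)$ such that, uniformly for all $z,w\in U_n$ with $q(z,w)\ne0$, formula (1) holds with $O(n^{-\beta})$ replaced by*
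$$O\Big(\frac{(\log n)^C}{\sqrt n\,|q(z,w)|}\Big).$$

Thus Theorem 1 holds for every $\beta<\frac12$, and the main term remains asymptotically correct almost down to the microscopic separation $n^{-1/2}$. I have not seen this rate stated for general $Q$.

Several ingredients are borrowed. The function $E$ and the averaging over level curves in Lemma 4 come from [HW1]; see also [He]. The use of $\check Q$ as a weight in Hörmander's estimate is standard [AHM], and the duality argument in Lemma 2 is in the spirit of Kerzman [Ke]. Exact Christoffel–Darboux type identities of a different form are known for special planar potentials [BLY].

## 2. Standard facts and notation

Beyond elementary complex analysis we use two facts.

**The obstacle function** [ST, HM]. The function $\check Q$ is subharmonic and $C^1$. It equals $Q$ on $S$, is harmonic in $\mathbb C\setminus S$, and equals $\log|z|^2+O(1)$ at infinity.

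**Hörmander's estimate** [Hö, Theorem 2.2.1′]. Let $\varphi$ be subharmonic on $\mathbb C$ with $\Delta\varphi\ge\kappa$ as distributions, where $\kappa$ is positive and continuous. Then $\bar\partial v=g$ has a solution with
$$\int|v|^2e^{-\varphi}\,dA\le\int|g|^2\kappa^{-1}e^{-\varphi}\,dA,$$
provided the right side is finite.

Throughout, $n$ is large, and implied constants do not depend on $n,z,w$. We write
$$\langle f,g\rangle=\int f\bar g\,e^{-nQ}dA,\qquad d=\operatorname{dist}(\cdot,\Gamma),\qquad \varepsilon=\frac{\log n}{\sqrt n},\qquad B=\{d\le\varepsilon\},$$
and $\|\cdot\|$ is the norm of this inner product. Define $k_w\in\mathcal P_n$ by $\langle p,k_w\rangle=p(w)e^{-nQ(w)/2}$ for all $p\in\mathcal P_n$. Then
$$K_n(z,w)=k_w(z)e^{-nQ(z)/2}=\langle k_w,k_z\rangle .$$

**A collar of $\Gamma$.** Put $R=Q-\operatorname{Re}\mathscr Q-\log|\phi|^2$. By the maximum principle, $R=Q-\check Q$ on $\overline U$. Since $Q-\check Q$ is $C^1$ near $\Gamma$ and attains its minimum $0$ on $\Gamma$, both $R$ and $\nabla R$ vanish there. The second normal derivative of $R$ on $\Gamma$ is therefore $4\Delta Q>0$.

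Hence $R=t^2$ near $\Gamma$, where $t$ is smooth, vanishes on $\Gamma$, and has outward normal derivative $\sqrt{2\Delta Q}$. The outward unit normal is $\phi|\phi'|/\phi'$, so
$$\frac{\phi'}{\phi}\,\bar\partial t=|\phi'|\sqrt{\Delta Q/2}\qquad\text{on }\Gamma.\tag{2}$$

Fix a collar $A=\{|t|<a\}$ of $\Gamma$, foliated by the Jordan curves $\{t=s\}$, and put $\Omega=U\cup A$. We take $a$ so small that $A\setminus U\subset S$ and the following hold near $\overline A$: $Q$ is smooth, $\Delta Q>0$, $|t|\asymp d$, $\phi$ is univalent and zero-free, and $\mathscr Q,\mathscr H$ are holomorphic.

**The size of $W$.** On $\Omega$ we have
$$|W|^2=\sqrt{\frac n{2\pi}}\,|\phi'|\,e^{\operatorname{Re}\mathscr H}e^{-nR}\asymp\sqrt n\,e^{-nR}.\tag{3}$$
Moreover $R\ge c\log(1+d^2)$ on $\Omega$ for some $c>0$. This is clear in $A$. Elsewhere it follows from assumption 3, lower semicontinuity and the growth of $Q$. Integrating the bound $|W|^2\lesssim\sqrt n(1+d^2)^{-cn}$ gives, for each fixed $m\ge0$,
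$$\int_\Omega d^m|W|^2dA\lesssim n^{-m/2},\qquad \int_{\Omega\setminus B}(1+d)^m|W|^2dA\lesssim n^{-10}.\tag{4}$$

**A cutoff.** Fix a smooth real function $\chi$, supported in $\Omega$ and equal to $1$ near $\overline U$. Products with $\chi$ are extended by zero. Put
$$\psi=\chi/\phi,\qquad b=\chi\phi-\bar\psi .$$
Then
$$|\bar\partial\chi|+|b|+\big|1-|\psi|^2\big|\lesssim d\qquad\text{on }\mathbb C,\tag{5}$$
because $\bar\partial\chi$, $b$ and $1-|\psi|^2$ are smooth, vanish on $\Gamma$, and are $O(|z|)$ at infinity. Also $\|E\bar\partial\chi\|\lesssim n^{-5}$ by (4).

## 3. Four lemmas

Call a locally Lipschitz function $F$ on $\mathbb C$ an *almost polynomial* if $F=O(|z|^{n-1})$ at infinity and $\bar\partial F$ is supported in a compact subset of $(A\setminus\overline U)\cap\{d\ge2\varepsilon\}$. The kernel nearly reproduces such functions.

**Lemma 1.** *Let $w\in B$. Then $\|k_w\|\lesssim\sqrt n$. Every almost polynomial $F$ lies within distance $O(n^{-1/2}\|\bar\partial F\|)$ of $\mathcal P_n$, and*
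$$\langle F,k_w\rangle=F(w)e^{-nQ(w)/2}+O(\|\bar\partial F\|).$$
*The constants do not depend on $F$.*

*Proof.* Let $v$ be holomorphic in the disc $|\zeta-w|<n^{-1/2}$. In this disc,
$$nQ(\zeta)=nQ(w)+2n\operatorname{Re}\big(\partial Q(w)(\zeta-w)\big)+O(1).$$
The sub-mean value inequality for $|v(\zeta)e^{-n\partial Q(w)(\zeta-w)}|^2$ therefore gives
$$|v(w)|e^{-nQ(w)/2}\lesssim\sqrt n\,\|v\|.\tag{6}$$
Taking $v=k_w$ proves $\|k_w\|\lesssim\sqrt n$.

Now let $\varphi=n\check Q+\log(1+|z|^2)$. On $\mathbb C$ we have $\Delta\varphi\ge(1+|z|^2)^{-2}$. We also have $e^{-nQ}\lesssim e^{-\varphi}$, by $\check Q\le Q$ and the growth of $Q$. In $A\setminus\overline U$ we have $\check Q=Q$, so there $\Delta\varphi\gtrsim n$ and $e^{-\varphi}\le e^{-nQ}$. Hörmander's estimate, with $\kappa\gtrsim n$ on the support of $\bar\partial F$, gives $v$ with $\bar\partial v=\bar\partial F$ and
$$\|v\|^2\lesssim\int|v|^2e^{-\varphi}dA\lesssim n^{-1}\|\bar\partial F\|^2 .$$
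The entire function $F-v$ lies in $L^2(e^{-\varphi})$, and $e^{-\varphi}$ has exact order $|z|^{-2n-2}$ at infinity. So $F-v\in\mathcal P_n$, and consequently
$$\langle F,k_w\rangle-F(w)e^{-nQ(w)/2}=\langle v,k_w\rangle-v(w)e^{-nQ(w)/2}.$$
Since $v$ is holomorphic in $\{d<2\varepsilon\}$, Cauchy–Schwarz and (6) bound the right side by $O(\sqrt n\|v\|)=O(\|\bar\partial F\|)$. ∎

Next, $k_w$ concentrates near $\Gamma$.

**Lemma 2.** *For $w\in B$ we have $\|d\cdot k_w\|\lesssim\log n$.*

*Proof.* Fix $a_0>0$ with $\{d\le2a_0\}\subset A$. Put $f=\min\{(d-2\varepsilon)_+,a_0\}$ on $\mathbb C\setminus U$ and $f=0$ on $U$. Then $f$ is $1$-Lipschitz, and $f^2k_w$ is an almost polynomial vanishing at $w$. By Lemma 1,
$$\|fk_w\|^2=\langle f^2k_w,k_w\rangle\lesssim\|\bar\partial(f^2k_w)\|\lesssim\|fk_w\|.$$
Thus $\|fk_w\|\lesssim1$. Outside $U\setminus B$ we have $d\lesssim f+\varepsilon$, so that region contributes $O(1+\varepsilon\sqrt n)=O(\log n)$ to the norm.

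It remains to treat $U\setminus B$. The function $k_w/E$ is holomorphic on $\overline U$, including at $\infty$. On $\Gamma$ its modulus is $|K_n(\cdot,w)/W|\lesssim n^{3/4}$, by Lemma 1 and (3). By the maximum principle and (4),
$$\int_{U\setminus B}d^2|k_w|^2e^{-nQ}dA\lesssim n^{3/2}\int_{U\setminus B}d^2|W|^2dA\lesssim1.\qquad∎$$

By (5) and Lemma 2, $\|k_w\bar\partial\chi\|\lesssim\log n$. So Lemma 1 with $F=\psi k_w$ gives
$$\langle\psi k_w,k_z\rangle=\psi(z)K_n(z,w)+O(\log n),\qquad z,w\in B.\tag{7}$$

It follows that $k_w$ concentrates near $w$. The reason is that a nearly unimodular random variable with nearly unimodular mean has small variance.

**Lemma 3.** *For $w\in B$ we have $\|(\psi-\psi(w))k_w\|^2\lesssim\sqrt n\log n$.*

*Proof.* Expand the square and use (7) with $z=w$:
$$\|(\psi-\psi(w))k_w\|^2=\big\langle(|\psi|^2-|\psi(w)|^2)k_w,k_w\big\rangle+O(\log n).$$
By (5), $\big||\psi|^2-|\psi(w)|^2\big|\lesssim d+\varepsilon$. By Lemmas 1 and 2, $\|(d+\varepsilon)k_w\|\,\|k_w\|\lesssim\sqrt n\log n$. ∎

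The last lemma says that $\chi E$ is nearly orthogonal to $\mathcal P_n$, and that pairing with $\psi E$ nearly extracts the top coefficient. For $p\in\mathcal P_n$ put
$$\lambda(p)=\frac{\phi p}{E}(\infty),\qquad J(p)=\int_\Omega(1+d)(d+n^{-1/2})\,|pE|\,e^{-nQ}dA .$$

**Lemma 4.** *For $p\in\mathcal P_n$ we have $J(p)\lesssim n^{-1/2}\|p\|$, and*
$$\langle p,\chi E\rangle=O(J(p)),\qquad \langle p,\psi E\rangle=\lambda(p)+O(J(p)).$$

*Proof.* The bound on $J$ follows from Cauchy–Schwarz and (4).

Let $j\in\{0,1\}$ and $h=\phi^jp/E$. This function is holomorphic in $\Omega$. Its value at $\infty$ is $0$ if $j=0$, and $\lambda(p)$ if $j=1$. By Cauchy's formula,
$$h(\infty)=\frac1{2\pi i}\oint_{\{t=s\}}h\,\frac{\phi'}{\phi}\,dz,\qquad |s|<a .$$
Average this against the probability density $\gamma_ne^{-ns^2}$ on $(-a,a)$, where $\gamma_n=\sqrt{n/\pi}+O(1)$. Since $dt\wedge dz=2\pi i\,\bar\partial t\,dA$, we obtain
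$$h(\infty)=\int_\Omega h\,\mu\,dA,\qquad\text{where }\ \mu=\gamma_ne^{-nR}\,\frac{\phi'}{\phi}\,\bar\partial t\cdot\mathbf 1_A .$$
On the other hand,
$$\langle p,\chi\phi^{-j}E\rangle=\int_\Omega h\,\chi|\phi|^{-2j}|W|^2dA .$$
By (2) and (3), the ratio $\mu/|W|^2$ in $A$ equals $\gamma_n\sqrt{\pi/n}$ times a fixed smooth function that is $1$ on $\Gamma$. The bounded smooth function $\chi|\phi|^{-2j}$ is also $1$ on $\Gamma$, and $d\gtrsim1$ outside $A$. Hence
$$\big|\chi|\phi|^{-2j}|W|^2-\mu\big|\lesssim(d+n^{-1/2})|W|^2\qquad\text{on }\Omega.$$
Multiply by $|h|\lesssim(1+d)|p/E|$ and integrate. ∎

## 4. Proof of Theorem 1

**Step 1: a Christoffel–Darboux formula.** Let $z,w\in B$ and $\lambda=\lambda(k_w)$. By Lemmas 1 and 4, $J(k_z)$ and $J(k_w)$ are $O(1)$. Lemma 4, followed by Lemma 1 with $F=\psi E$, gives
$$\langle\chi E,k_z\rangle=O(1),\qquad \lambda=\langle k_w,\psi E\rangle+O(1)=\overline{\psi(w)W(w)}+O(1).\tag{8}$$
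By (3), both $\lambda$ and $W(z)$ are $O(n^{1/4})$.

By the choice of $\lambda$, the function $F=\chi(\phi k_w-\lambda E)$ grows at most like a polynomial of degree $n-1$. So it is an almost polynomial, with $\|\bar\partial F\|\lesssim\log n$. Lemma 1 at the point $z$ and (8) give
$$\begin{aligned}\langle\chi\phi k_w,k_z\rangle&=\phi(z)K_n(z,w)-\lambda W(z)+\lambda\langle\chi E,k_z\rangle+O(\log n)\\&=\phi(z)K_n(z,w)-\overline{\psi(w)}\,W(z)\overline{W(w)}+O(n^{1/4}).\end{aligned}$$
Interchanging $z$ and $w$ in (7) and conjugating gives
$$\langle\bar\psi k_w,k_z\rangle=\overline{\psi(w)}K_n(z,w)+O(\log n).$$
Subtract, and multiply by $\overline{\phi(w)}=1/\overline{\psi(w)}$:
$$\big(\phi(z)\overline{\phi(w)}-1\big)K_n(z,w)-W(z)\overline{W(w)}=\overline{\phi(w)}\,\langle bk_w,k_z\rangle+O(n^{1/4}).\tag{9}$$

**Step 2: the remainder.** We have $q(z,w)=\overline{\psi(w)}\,(\psi(w)-\psi(z))+O(\varepsilon)$. Therefore, at every point of $\mathbb C$,
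$$|q(z,w)|\lesssim r_z+r_w,\qquad\text{where }\ r_w=|\psi-\psi(w)|+\varepsilon .$$
Since $|b|\lesssim d$, it follows that
$$|q(z,w)|\,|\langle bk_w,k_z\rangle|\lesssim\int(r_z+r_w)\,d\,|k_zk_w|\,e^{-nQ}dA.\tag{10}$$
By Cauchy–Schwarz and Lemmas 1–3, the right side is at most
$$\|r_zk_z\|\,\|d\cdot k_w\|+\|r_wk_w\|\,\|d\cdot k_z\|\lesssim n^{1/4}(\log n)^{3/2}.$$
Combined with (9), this gives, for all $z,w\in B$,
$$|q(z,w)|\,\Big|\big(\phi(z)\overline{\phi(w)}-1\big)K_n(z,w)-W(z)\overline{W(w)}\Big|\lesssim n^{1/4}(\log n)^{3/2}.\tag{11}$$

**Step 3: the maximum principle.** Write $K_n(z,w)=\mathbf K(z,w)e^{-n(Q(z)+Q(w))/2}$, where $\mathbf K$ is a polynomial of degree at most $n-1$ in each of $z$ and $\bar w$. The function
$$D(z,w)=q(z,w)\left[\frac{\big(\phi(z)\overline{\phi(w)}-1\big)\mathbf K(z,w)}{E(z)\overline{E(w)}}-1\right]$$
is holomorphic in $z$ and antiholomorphic in $w$ on $\Omega\times\Omega$, including at infinity. The relative error in (1) is $D/q$.

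On $\partial U_n$ we have $d\le\delta_n\le\varepsilon$. So (3) gives $|W|\gtrsim n^{1/4}(\log n)^{-C_0M^2}$ there, with $C_0=C_0(Q)$. Dividing (11) by $|W(z)W(w)|$ yields
$$|D|\lesssim n^{-1/4}(\log n)^{3/2+2C_0M^2}\qquad\text{on }\partial U_n\times\partial U_n .$$
By the maximum principle in each variable, the same bound holds on $U_n\times U_n$.

Finally, $|\phi(z)\overline{\phi(w)}-1|\ge\eta$ implies $|q(z,w)|\ge\eta/(1+\eta)$. Hence $D/q=O(n^{-\beta})$ for every $\beta<\frac14$. This proves Theorem 1. ∎

## 5. Supplement: proof of Theorem 2

Let $L$ denote a fixed power of $\log n$, which may change from line to line. By Step 3, it suffices to improve the right side of (11) to $L$.

**A sharper form of Lemma 3.** For $w\in B$ put
$$G_w=\big(\overline{\phi(w)}-\psi\big)k_w-\overline{W(w)}\,\psi E .$$
Let $p\in\mathcal P_n$ with $\|p\|=1$. By Lemma 4 and (4),
$$\lambda(p)=\langle p,\psi E\rangle+O(n^{-1/2})=O(1).$$
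Lemma 1 with $F=\chi(\phi p-\lambda(p)E)$, together with (8), gives
$$\langle\chi\phi p,k_w\rangle=\phi(w)\langle p,k_w\rangle-W(w)\langle p,\psi E\rangle+O(1).$$
Equivalently, $\langle p,G_w\rangle=\langle bp,k_w\rangle+O(1)$. By Lemma 2 this is $O(\log n)$, so the projection of $G_w$ onto $\mathcal P_n$ has norm $O(\log n)$.

Also, $G_w$ is an almost polynomial with $\|\bar\partial G_w\|\lesssim\log n$. By Lemma 1 it lies within $O(1)$ of $\mathcal P_n$. Thus $\|G_w\|\lesssim\log n$. Put $H_w=|G_w|+\varepsilon|k_w|$. Since $\overline{\phi(w)}=\psi(w)+O(\varepsilon)$, we get
$$r_w|k_w|\lesssim n^{1/4}|\psi E|+H_w\quad\text{on }\mathbb C,\qquad\|H_w\|\lesssim\log n.\tag{12}$$

**A sharper bound for $J(k_w)$.** On the belt $B$, which has width $2\varepsilon$, we have $r_w(\zeta)\asymp|\zeta-w|+\varepsilon$. Hence
$$\int_Br_w^{-1}dA\lesssim\varepsilon\log n,\qquad\int_Br_w^{-2}dA\lesssim1 .$$
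By Cauchy–Schwarz and (4), the region $\Omega\setminus B$ contributes $O(n^{-1})$ to $J(k_w)$. On $B$ we use (12) and $|W|\lesssim n^{1/4}$. This gives
$$J(k_w)\lesssim n^{-1}+\varepsilon n^{3/4}\int_Br_w^{-1}dA+\varepsilon n^{1/4}\|H_w\|\Big(\int_Br_w^{-2}dA\Big)^{1/2}\lesssim n^{-1/4}L .$$

**Conclusion.** The errors in (8) are $O(J(k_z)+J(k_w)+\|E\bar\partial\chi\|)$, which is now $O(n^{-1/4}L)$. The error $O(n^{1/4})$ in (9) therefore becomes $O(L)$. By (12) and Lemma 2, the right side of (10) is at most a constant times
$$n^{1/4}\big(J(k_z)+J(k_w)\big)+\|H_z\|\,\|d\cdot k_w\|+\|H_w\|\,\|d\cdot k_z\|\lesssim L .$$
So (11) holds with right side $L$, and Step 3 gives $|D|\lesssim n^{-1/2}(\log n)^C$ on $U_n\times U_n$. ∎
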